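\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,noend,noline]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\renewcommand{\algorithmcfname}{MECHANISM}
\DontPrintSemicolon
\SetArgSty{textnormal}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}

\title{Clock Auctions with Coarse Price Advice, and How to Learn It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clock auctions are obviously strategyproof and protect the privacy of their winners. With $n$ bidders and a general downward-closed constraint, however, they lose a factor $\Theta(\log n/\log\log n)$ of the optimal welfare, even with randomization and known priors. Earlier work escapes this barrier using a prediction that names a nearly optimal set of winners. We show that much coarser advice suffices, and that an auction can often produce such advice on its own.

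Our first result is a randomized clock auction that receives predicted prices and achieves an $O(\log 2\eta)$ approximation under every downward-closed constraint. Here $\eta$ is the error of the prices relative to the optimal welfare, and it is unknown to the auction. This dependence is optimal. Our second result needs neither advice nor priors: every downward-closed constraint with correlation gap $\kappa$ admits a clock auction with approximation $O(\log\kappa+\log\log n)$. The dependence on $n$ disappears for independent priors, sparse packing constraints, and conflict graphs of bounded inductive independence. In particular, we obtain polynomial-time clock auctions with constant approximation for interval, chordal, and disk graphs.
\end{abstract}

\section{Introduction}

We study a seller who offers a service to a set $N$ of $n$ bidders. Bidder $i$ has a private value $v_i$ for being served, and a public family $\F\subseteq 2^N$ lists the sets that can be served together. The seller wants a feasible set of maximum total value. In a spectrum auction, for example, each bidder wants to broadcast in some region, and a set is feasible if its members do not interfere with one another.

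The VCG mechanism solves this problem exactly, but it asks bidders to disclose their values and to trust an incentive argument that they may find hard to check. The \emph{deferred-acceptance clock auctions} of Milgrom and Segal~\cite{MS20} avoid both drawbacks. Each bidder sees a personal price that only rises, and her only decision is when to leave. Staying until the price exceeds her value is obviously dominant~\cite{Li17}, and winners never reveal their values. The difficulty for the designer is that learning a bidder's value means losing that bidder.

The worst-case cost of this difficulty is now known. The best approximation factor is $\Theta(\log n)$ for deterministic clock auctions and $\Theta(\log n/\log\log n)$ for randomized ones, and known i.i.d.\ priors do not improve the latter~\cite{DGR17,CGS22,AAA26}. A better guarantee must therefore come from information about the realized values or from the structure of $\F$.

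Gkatzelis, Schoepflin, and Tan~\cite{GST25} took the first route. Given a prediction of the optimal set, their deterministic auction is nearly optimal when the prediction is right and $O(\log n)$-approximate always. Such a prediction is demanding, since it must already solve the allocation problem, and the guarantee degrades linearly with the factor by which it falls short. Along the second route, the general bounds depend on the number of maximal feasible sets or on their overlap~\cite{FGGS22,AAA26}. These parameters are exponential even for intervals on a line. Two questions remain. How accurate does advice need to be? And which constraints need no advice at all?

\subsection{Our Results}

Our auctions receive a predicted price $\theta_i$ for each bidder. Ideal prices separate an optimal set $O$ from the other bidders. We measure the failure to do so by
\begin{equation}\label{eq:error}
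\eta \;=\; 1+\frac{\sum_{i\in O}(\theta_i-v_i)^+ +\sum_{i\notin O}(v_i-\theta_i)^+}{\opt},
\end{equation}
where $\opt$ is the optimal welfare. Underpricing a winner or overpricing a loser is free. If $\theta$ is a vector of predicted values, then $\eta\le 1+\|v-\theta\|_1/\opt$. If $\theta=0$, then $\eta=\sum_i v_i/\opt\le n$.

Our first main result is a randomized clock auction with approximation $O(\log 2\eta)$ for every downward-closed constraint (Theorem~\ref{thm:advice}). The auction is not told $\eta$. Thus a prediction whose total error is a polylogarithmic multiple of the entire optimal welfare still yields an $O(\log\log n)$ approximation. The construction of~\cite{AAA26} shows that the logarithm is optimal (Theorem~\ref{thm:lower}). Randomizing between our auction and theirs keeps both guarantees up to a factor of two, so this smoothness costs nothing asymptotically in robustness.

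Since such large errors are tolerable, the auction can afford to learn prices by sacrificing half of the bidders. This leads to our second main result, which uses no advice and no priors. For every downward-closed constraint with correlation gap $\kappa$, there is a randomized clock auction with approximation
\[
O(\log\kappa+\log\log n)
\]
(Theorem~\ref{thm:gap}). The correlation gap is the standard measure of the loss in rounding a fractional solution. It is at most $n$, and it is constant for every constraint with a constant-factor contention resolution scheme~\cite{CVZ14}. The usual rounding argument gives a $\kappa$-approximation, and it requires known independent priors. Our bound is $O(\log\log n)$ whenever $\kappa$ is polylogarithmic. It also shows that only constraints with $\kappa\ge n^{\Omega(1/\log\log n)}$ can be as hard as those of~\cite{AAA26}.

In three settings we remove the dependence on $n$ (Theorem~\ref{thm:free}). We obtain $O(\log 2\rho)$ for conflict graphs of inductive independence $\rho$, and $O(\log 2d)$ for packing constraints in which each bidder uses at most $d$ resources, both prior-free. With known independent priors we obtain $O(\log 2\kappa)$ for every constraint. Interval and chordal graphs have $\rho=1$, and disk graphs with arbitrary radii have $\rho\le5$. To our knowledge, no constant approximation by clock auctions was known for these classes.

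Like those of~\cite{GST25,AAA26}, our general results concern information and not computation. One subroutine comes from the minimax theorem, and we do not know how to run it efficiently. For conflict graphs we give an explicit polynomial-time replacement (Theorem~\ref{thm:poly}). We do not know whether the additive $\log\log n$ in Theorem~\ref{thm:gap} is necessary.

\subsection{Related Work}

\paragraph{Clock auctions.}
D\"utting et al.~\cite{DGR17} proved that no deterministic clock auction is $O(\log^{1-\epsilon}n)$-approximate, even if the only choice is between one bidder and all the others. That constraint is a star graph. It has $\rho=1$ and $\kappa\le2$, and $\eta\le2$ for $\theta=0$, so randomization is necessary for all of our prior-free results. Christodoulou et al.~\cite{CGS22} gave a deterministic $O(\log n)$ approximation. Feldman et al.~\cite{FGGS22} gave a randomized $O(\log\log k)$ approximation for $k$ maximal feasible sets. Afshinmehr et al.~\cite{AAA26} improved this to a tight $\Theta(\log\log\Delta/\log\log\log\Delta)$, where each bidder lies in at most $\Delta$ maximal sets, and obtained a constant when these sets are disjoint. Our bounds are incomparable with theirs.

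Inductive independence was studied in~\cite{AADK02,YB12} and applied to spectrum auctions in~\cite{HKV11}. Kim~\cite{Kim15} analyzed descending auctions for intervals and disks, with guarantees that depend on the ratio of their sizes. Online algorithms, and hence sequential posted prices, lose a nearly logarithmic factor even on interval graphs~\cite{GHK14}. The correlation gap is due to Agrawal et al.~\cite{ADSY10} and was brought to Bayesian mechanism design by Yan~\cite{Yan11}.

\paragraph{Learning-augmented framework.}
The framework was popularized by~\cite{LV21} and extended to mechanism design in~\cite{ABGOT22,XL22}. The closest paper is~\cite{GST25}, which also shows that, for deterministic clock auctions with set predictions, linear degradation in the error forces robustness polynomial in $n$. A correct set prediction corresponds to prices $0$ inside the set and $\infty$ outside, for which $\eta=1$. Predicted dual variables and portfolios of predictions have been used in other problems~\cite{DILMV21,DILMV22}.

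\paragraph{Techniques.}
Sampling bidders and guessing a price scale are standard in prior-free auctions~\cite{GHKSW06}. Resampling from a posterior appears, for other purposes, in~\cite{MNSZ22} and in the appendix of~\cite{AAA26}. Our proof of Theorem~\ref{thm:gap} uses the method of hypergraph containers~\cite{BMS15,ST15}, and its fingerprint step adapts the hard-core argument of Campos and Samotij~\cite{CS24}. The prices in Theorem~\ref{thm:free}(a,b) are local-ratio prices in the style of~\cite{AADK02,YB12}.

\section{Preliminaries}

The family $\F$ is downward-closed, and we discard any bidder $i$ with $\{i\}\notin\F$. Values are nonnegative reals. For a vector $z$ and a set $X$, let $z(X)=\sum_{i\in X}z_i$. We write $\opt(X)$ for the largest value of a feasible subset of $X$, and $\rank(X)$ for the largest size of one. Both functions are subadditive. We fix an optimal set $O$ and assume $\opt=v(O)>0$, so that $v_i\le\opt$ for every $i$. Logarithms are base two.

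In a clock auction, every bidder starts active at price zero. The auction raises prices based on the history, and a bidder exits permanently when her price exceeds her value. The auction may also remove a bidder, which amounts to an infinite price. It ends by serving a feasible set of active bidders at their current prices. As in~\cite{GST25}, it can learn a bidder's value by raising her price until she exits. If a subroutine would offer less than a price the bidder has already accepted, we record an acceptance and leave her price unchanged. A randomized clock auction is a distribution over deterministic ones, so it is obviously strategyproof for every outcome of its coins. It is an \emph{$\alpha$-approximation} if its expected welfare is at least $\opt/\alpha$.

\paragraph{Price Advice.}
The advice is a vector $\theta\in[0,\infty]^N$. For $X\subseteq N$, let $H(X)=\sum_{i\in X}(v_i-\theta_i)^+$. The error~\eqref{eq:error} can be written as
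\[
\eta=\frac{\theta(O)+H(N)}{\opt}.
\]

\paragraph{The Correlation Gap.}
Let $P$ be the convex hull of the indicator vectors of feasible sets. For $x\in P$, let $Y(x)$ contain each bidder $i$ independently with probability $x_i$. The \emph{correlation gap} of $\F$ is the least $\kappa\ge1$ such that
\begin{equation}\label{eq:gap}
\E\Big[\max_{T\in\F,\;T\subseteq Y(x)}w(T)\Big]\ \ge\ \frac1\kappa\sum_i w_ix_i
\qquad\text{for all }x\in P\text{ and }w\ge0.
\end{equation}

\section{Clock Auctions with Logarithmic Dependence on the Error}\label{sec:advice}

Simply posting the predicted prices can fail badly, since a slight overestimate removes a winner. A random common scaling of the prices handles the winners whose values are within a moderate factor of their predictions. The challenge comes from bidders far above their predictions, whose values may be spread over any number of scales. All we know about these bidders is that their \emph{total} value is $O(\eta)\cdot\opt$. We show that this is enough.

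\begin{theorem}\label{thm:advice}
For every downward-closed set system, every $\theta$, and every value profile, Mechanism~\ref{mech:main} has expected welfare at least
\[
\frac{\opt}{2^{13}(\log\eta+8)}.
\]
\end{theorem}

The mechanism estimates the error on a random half of the bidders. For $X\subseteq N$, let $K(X)$ be the least integer $K\ge1$ for which some feasible $T\subseteq X$ satisfies
\begin{equation}\label{eq:witness}
v(T)\ge\opt(X)/4\qquad\text{and}\qquad\theta(T)+H(X)\le2^K v(T),
\end{equation}
and let $K(X)=\infty$ if there is none. On the other half, the mechanism targets either the bidders near their predicted prices or those far above them. The second branch uses a subroutine that we construct in Lemma~\ref{lem:minimax}.

\begin{algorithm2e}[ht]
\KwIn{A set system $\F$ and predicted prices $\theta$}
With probability $1/2$, raise a common price until one bidder remains, serve her, and stop\;
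Place each bidder in $S$ independently with probability $1/2$, learn the values in $S$, and let $R\gets N\setminus S$\;
$\Lambda\gets\opt(S)$ and $K\gets K(S)$; if $\Lambda=0$ or $K=\infty$, serve nobody and stop\;
With probability $1/2$, draw $j$ uniformly from $\{0,\dots,K+2\}$, offer $2^{-j}\theta_i$ to each $i\in R$, and serve a feasible set of accepting bidders with maximum total price\label{line:near}\;
Otherwise, offer $2\theta_i$ to each $i\in R$. On the set $W$ of accepting bidders, run the auction of Lemma~\ref{lem:minimax} with parameter $K+5$, on the grid from $a=\Lambda/(128n)$ up to the first grid point that is at least $4\Lambda$\label{line:far}\;
\caption{\textsc{CoarsePrices}}\label{mech:main}
\end{algorithm2e}

\subsubsection*{Posterior Argument.}

Fix a set $W$ of bidders and a grid $G=\{0,a,2a,4a,\dots,2^Ja\}$. A \emph{grid auction} first offers $a$ to every bidder in $W$. It then repeatedly either doubles the price of one active bidder, or stops and serves a feasible set of active bidders. Doubling the top price $2^Ja$ means removing the bidder. The execution depends only on the rounded values $u_i=\max\{g\in G:g\le v_i\}$, and there are finitely many deterministic grid auctions. We call the total rounded value of the winners the \emph{rounded welfare}.

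We first suppose that the values and a target set are drawn from a known distribution, with arbitrary correlations. The auction raises the prices of bidders who are unlikely to be in the target. If many target bidders are lost in this way, then the active bidders must have held a large total value, and a lottery could have served them instead.

\begin{lemma}\label{lem:posterior}
Let $K\ge1$ be an integer and let $(u,T)$ be a random pair, where $u\in G^W$ and $T\subseteq W$ is feasible. Some deterministic grid auction has expected rounded welfare at least
\[
\frac{\E[u(T)]-2^{1-K}\,\E[u(W)]}{4K}.
\]
\end{lemma}

\begin{proof}
For a history $h$ of positive probability, let $x_i(h)=\Pr[i\in T\mid h]$. After the initial offer, run phases $k=K,K-1,\dots,1$, in this order. In phase $k$, as long as some active bidder has $x_i(h)<2^{-k}$, double the price of the first such bidder and update $h$. Let $A_k$ be the active set at the end of phase $k$, let $A_{K+1}=W$, and define
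\[
V_k=2^{-k}\,\E[u(A_k)].
\]

We claim that each $V_k$ with $k\le K$ is achievable. Stop after phase $k$, draw a fresh set $T'$ from the conditional distribution of $T$ given $h$, and serve $T'\cap A_k$. This set is feasible. Given $h$, it is independent of $u$ and contains each $i\in A_k$ with probability $x_i(h)\ge2^{-k}$. Its expected rounded welfare is therefore at least $V_k$. Fixing the random choices gives a deterministic grid auction that does at least as well.

Next, let $\ell_k$ be the expected rounded value of the members of $T$ who leave during phase $k$. Suppose that in this phase, at history $h$, the price of bidder $i$ is doubled from $p$. She leaves only if $u_i=p$. Hence the conditional expected loss from $T$ in this step is at most $p\,x_i(h)\le2^{-k}p$. The prices from which bidder $i$ is doubled are distinct grid points no larger than $u_i$, so they sum to at most $2u_i$. Only bidders in $A_{k+1}$ take part in phase $k$. Summing over the steps gives
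\[
\ell_k\le2^{1-k}\,\E[u(A_{k+1})].
\]
Thus $\ell_K\le2^{1-K}\E[u(W)]$, and $\ell_k\le4V_{k+1}$ for $k<K$.

Every member of $T$ with $u_i>0$ either leaves in some phase or belongs to $A_1$. Therefore
\[
\E[u(T)]\le\sum_{k=1}^K\ell_k+2V_1\le2^{1-K}\E[u(W)]+4K\max_{k\le K}V_k.\qedhere
\]
\end{proof}

Because the distribution in Lemma~\ref{lem:posterior} is arbitrary, we can dispense with it.

\begin{lemma}\label{lem:minimax}
For every $W$, grid $G$, and integer $K\ge1$, there is a randomized grid auction whose expected rounded welfare is at least $\big(u(T)-2^{1-K}u(W)\big)/(4K)$ for every $u\in G^W$ and every feasible $T\subseteq W$.
\end{lemma}

\begin{proof}
Consider the finite zero-sum game in which the designer picks a deterministic grid auction and an adversary picks $(u,T)$. The designer's payoff is the rounded welfare minus the stated bound. By Lemma~\ref{lem:posterior}, every mixed strategy of the adversary has a response with nonnegative expected payoff. By the minimax theorem, one mixed strategy of the designer has nonnegative expected payoff against every $(u,T)$.
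\end{proof}

\subsubsection*{Pricing Argument.}

We now analyze the two branches for a fixed sample $S$.

\begin{lemma}\label{lem:branches}
Suppose that all values are at most $4\Lambda$, and that some feasible $T\subseteq R$ satisfies $v(T)\ge\Lambda/16$ and $\theta(T)+H(R)\le2^Kv(T)$. Then Lines~\ref{line:near}--\ref{line:far} obtain expected welfare at least $v(T)/(64(K+5))$.
\end{lemma}

\begin{proof}
Partition $T$ into the \emph{low} bidders with $v_i<2^{-K-2}\theta_i$, the \emph{far} bidders with $v_i\ge2\theta_i$, and the remaining \emph{near} bidders. Then $v(T_{\rm low})\le2^{-K-2}\theta(T)\le v(T)/4$. Let $B_1$ and $B_2$ be the expected welfare of the branches in Lines~\ref{line:near} and~\ref{line:far}.

For each near bidder, one choice of $j$ offers a price in $(v_i/2,v_i]$. The near bidders matched to a given $j$ accept and form a feasible set. Welfare is at least the total price of the winners, so
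\[
B_1\ge\frac{v(T_{\rm near})}{2(K+3)}.
\]

In the other branch $T_{\rm far}=T\cap W$. Every $i\in W$ has $v_i\le2(v_i-\theta_i)$, so $u(W)\le2H(R)\le2^{K+1}v(T)$. The grid reaches above all values, so $u_i\ge v_i/2-a$ for every $i$. Moreover, $na=\Lambda/128\le v(T)/8$. Lemma~\ref{lem:minimax} gives
\[
B_2\ge\frac{u(T_{\rm far})-2^{-K-4}u(W)}{4(K+5)}\ge\frac{v(T_{\rm far})/2-v(T)/4}{4(K+5)}.
\]
Hence $8(K+5)(B_1+B_2)\ge v(T_{\rm near})+v(T_{\rm far})-v(T)/2\ge v(T)/4$. Each branch runs with probability $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:advice}]
We may assume $\eta<\infty$. If some value exceeds $\opt/8$, the first line alone obtains $\opt/16$. Otherwise $v(O\cap S)$ has mean $\opt/2$ and variance at most $\opt^2/32$. By Chebyshev's inequality, the event
\[
\mathcal E=\{v(O\cap S)\ge\opt/4\ \text{ and }\ v(O\cap R)\ge\opt/4\}
\]
has probability at least $1/2$. On $\mathcal E$, the set $O\cap S$ satisfies~\eqref{eq:witness} for $X=S$ whenever $2^K\ge4\eta$, so $K(S)\le\log\eta+3$.

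Swapping $S$ and $R$ preserves both their distribution and the event $\mathcal E$. Hence, with probability at least $1/4$, the event $\mathcal E$ holds and $K(R)\le K(S)$. In that case let $T$ be a witness for $K(R)$ in~\eqref{eq:witness}. Then $v(T)\ge\opt/16\ge\Lambda/16$, and all values are at most $\opt\le4\Lambda$. By Lemma~\ref{lem:branches}, the conditional expected welfare is at least $\opt/(2^{10}(\log\eta+8))$. The mechanism passes its first line with probability $1/2$, which gives the bound.
\end{proof}

We will use the theorem in a form that can be averaged. For every $\tau\ge1$, the expected welfare of Mechanism~\ref{mech:main} is at least
\begin{equation}\label{eq:linear}
\frac{\opt-\big(\theta(O)+H(N)\big)/\tau}{2^{13}(\log\tau+8)}.
\end{equation}
Indeed, this follows from Theorem~\ref{thm:advice} if $\eta\le\tau$, and the expression is nonpositive otherwise.

\subsection{Lower Bound}

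The logarithmic dependence cannot be improved, even if the auction is given an upper bound on the error.

\begin{theorem}\label{thm:lower}
For every sufficiently large $\bar\eta$, there is a downward-closed set system on which, with advice $\theta=0$, every randomized clock auction has approximation $\Omega(\log\bar\eta)$ on some profile with $\eta\le\bar\eta$.
\end{theorem}

\begin{proof}
We use the following result of Afshinmehr et al.~\cite[Sections 3.2 and 8]{AAA26}. There is a constant $q\ge2$ such that, for all large $L$, the following holds with $B=L^3$, $M=Lq^4$, and $n=B(qM)^L$. Let the values be i.i.d.\ on $\{M^{-j}:0\le j\le L\}$, with $\Pr[v_i\ge M^{-j}]=(qM)^{j-L}$. Then for some downward-closed $\F$, we have $\E[\opt]=\Omega(LB)$, while every clock auction has expected welfare $O(\E[\opt]/L)$.

In this instance,
\[
\E[v(N)]\le n\sum_{j=0}^LM^{-j}(qM)^{j-L}=B\sum_{j=0}^Lq^j\le2Bq^L.
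\]
We can therefore choose $L=\Omega(\log\bar\eta)$ with $\E[v(N)]\le\bar\eta\,\E[\opt]/2$. For $\theta=0$ we have $\eta=v(N)/\opt$. An auction that is $\alpha$-approximate whenever $\eta\le\bar\eta$ obtains at least $(\opt-v(N)/\bar\eta)/\alpha$ on every profile. Its expected welfare is then at least $\E[\opt]/(2\alpha)$, so $\alpha=\Omega(L)$.
\end{proof}

\section{Clock Auctions That Learn Their Own Advice}\label{sec:learn}

We now turn to auctions that receive no advice. By Theorem~\ref{thm:advice}, it suffices to learn prices with error polynomial in $\kappa$ and $\log n$. We show that this is possible for every constraint.

\begin{theorem}\label{thm:gap}
Every downward-closed set system on $n\ge4$ bidders with correlation gap $\kappa$ admits a prior-free randomized clock auction with approximation $O(\log\kappa+\log\log n)$.
\end{theorem}

Since $\kappa\le n$, the lower bound of~\cite{AAA26} shows that the term $\log\kappa$ cannot be improved by more than a factor $O(\log\log\kappa)$.

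The auction follows a general template. It places each bidder in a sample $S$ independently with probability $1/2$ and learns the sampled values. From these it computes prices $\theta$, and it runs Mechanism~\ref{mech:main}, with fresh randomness, on $R=N\setminus S$. We judge the prices by
\[
\cost(\theta)=\max_{T\in\F,\;T\subseteq R}\theta(T)+H(R).
\]

\begin{lemma}\label{lem:template}
If $\E[\cost(\theta)]\le t\cdot\opt$ for some $t\ge1$, then the template is an $O(\log2t)$-approximation.
\end{lemma}

\begin{proof}
Given $S$, apply~\eqref{eq:linear} to the instance on $R$ with $\tau=4t$. The numerator is at least $\opt(R)-\cost(\theta)/(4t)$. Since $\E[\opt(R)]\ge\opt/2$, its expectation is at least $\opt/4$.
\end{proof}

\subsubsection*{Container Argument.}

The bidders with value at least $y$ form a set of rank at most $\opt/y$. We would like to enclose this set in another set of low rank after seeing only half of it. The next lemma shows that there are few candidates to choose from.

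\begin{lemma}\label{lem:containers}
For every integer $r\ge1$ there is a family $\C_r$ of subsets of $N$ such that:
\begin{enumerate}
\item every set of rank at most $r$ is contained in a member of $\C_r$;
\item every member of $\C_r$ has rank $O(\kappa r\log n)$;
\item $\log|\C_r|=O(\kappa^2r\log^2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil4\kappa r\rceil$ and $\gamma=1/(2\kappa)$. Given $X$ with $\rank(X)\le r$, we build its container in rounds. We maintain sets $C$ and $U$ with $X\subseteq C\cup U$, starting from $C=\emptyset$ and $U=N$.

\emph{Peeling.} At the start of a round, remove disjoint feasible sets of size $s$ from $U$, by a fixed rule that does not depend on $X$, until the remainder has rank less than $s$. Add the remainder to $C$. Let $t$ be the number of removed sets and $U_1$ their union. If $t\le1$, add $U_1$ to $C$ and output $C$. Otherwise let $p=1/t$. The vector $p\one_{D}$ lies in $P$ for every $D\subseteq U_1$, because it is an average of $t$ feasible indicator vectors.

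\emph{Fingerprint.} Let $Y$ contain each element of $U_1$ independently with probability $p$, and define
\[
Z(Q)=\Pr[\rank(Q\cup Y)\le r].
\]
Start with $Q=\emptyset$. While some $i\in X\cap U_1$ has $Z(Q\cup\{i\})\le(1-\gamma)Z(Q)$, add it to $Q$. Since $Q\subseteq X$, we always have
\[
Z(Q)\ge\Pr[Y=\emptyset]=(1-1/t)^{ts}\ge4^{-s}.
\]
The process therefore ends with $|Q|\le s\ln4/\gamma\le3\kappa s$. Define
\[
U'=\{i\in U_1: Z(Q\cup\{i\})>(1-\gamma)Z(Q)\}.
\]
The stopping rule gives $X\cap U_1\subseteq U'$. The next round starts with $U=U'$.

\emph{Shrinking.} We claim that $|U'|\le|U_1|/2$. Let $Y^*$ be distributed as $Y$ conditioned on $\rank(Q\cup Y)\le r$. For $i\in U'$,
\[
\Pr[i\in Y^*]=p\,\frac{Z(Q\cup\{i\})}{Z(Q)}>(1-\gamma)p.
\]
The conditioning event is preserved by deleting elements of $Y$. So if we reveal the elements of $U_1$ one at a time, each belongs to $Y^*$ with conditional probability at most $p$. We can thus couple the two sets so that $Y^*\subseteq Y$. Under this coupling,
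\[
\rank(Y\cap U')\le\rank(Y^*)+|(Y\setminus Y^*)\cap U'|,
\]
and hence $\E[\rank(Y\cap U')]\le r+\gamma p|U'|$. On the other hand, \eqref{eq:gap} with $x=p\one_{U'}$ and unit weights gives $\E[\rank(Y\cap U')]\ge p|U'|/\kappa=2\gamma p|U'|$. It follows that $p|U'|\le r/\gamma\le s/2$. Thus $|U'|\le ts/2=|U_1|/2$, as claimed.

There are therefore at most $\log n$ rounds before the last one. By subadditivity, the output has rank at most $s(\log n+2)$. It depends on $X$ only through the sequence of fingerprints $Q$, and there are at most $(n+1)^{3\kappa s\log n}$ such sequences. Let $\C_r$ be the family of all possible outputs.
\end{proof}

\subsubsection*{Learning Argument.}

We learn one container for each value scale. There are so few containers that any one consistent with the sample misses few unsampled bidders.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For each $y\in\{2^\ell:\ell\in\mathbb Z\}$, let $X_y=\{i:v_i\ge y\}$. The auction knows $X_y\cap S$. If this set is empty, let $C_y=\emptyset$. Otherwise let $C_y$ be the first member of $\C_r$ that contains it, where $r=\rank(X_y\cap S)$. Set $\theta_i=\max\{2y:i\in C_y\}$, and $\theta_i=0$ if no $C_y$ contains $i$.

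Every feasible $T$ has $\theta(T)\le\sum_y2y\rank(C_y)$. A bidder with $y\le v_i<2y$ contributes nothing to $H(R)$ if $i\in C_y$, and at most $2y$ otherwise. Hence
\begin{equation}\label{eq:levels}
\cost(\theta)\le\sum_y2y\big(\rank(C_y)+|X_y\setminus C_y|\big).
\end{equation}
The terms with $y>\opt$ vanish. Each term is at most $2yn$, so those with $y\le\opt/n$ sum to at most $4\,\opt$.

Fix one of the at most $\log n+1$ remaining scales, and let $r_y=\lfloor\opt/y\rfloor\ge\rank(X_y)$. The set $C_y$ belongs to
\[
\mathcal D=\{\emptyset\}\cup\C_1\cup\dots\cup\C_{r_y},
\]
a family that does not depend on $S$. If $C\in\mathcal D$ misses at least $z$ members of $X_y$, then $X_y\cap S\subseteq C$ has probability at most $2^{-z}$. A union bound gives $\Pr[|X_y\setminus C_y|\ge z]\le|\mathcal D|2^{-z}$, and so
\[
\E\big[|X_y\setminus C_y|\big]\le\log|\mathcal D|+2=O(\kappa^2r_y\log^2n).
\]
Also $\rank(C_y)=O(\kappa r_y\log n)$. Since $yr_y\le\opt$, inequality~\eqref{eq:levels} yields $\E[\cost(\theta)]=O(\kappa^2\log^3n)\cdot\opt$. Lemma~\ref{lem:template} completes the proof.
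\end{proof}

The same template can choose among many competing predictions. The proof of the following corollary is in Appendix~\ref{app:portfolio}.

\begin{corollary}\label{cor:portfolio}
For every downward-closed set system and every $m$ predicted value vectors, there is a randomized clock auction with approximation $O(\log(2+\varepsilon+\log m))$. Here $\varepsilon$ is the smallest $\ell_1$ error among the predictions, divided by $\opt$.
\end{corollary}

\subsection{Removing the Dependence on the Number of Bidders}

In several standard settings, the prices can be chosen more directly. A graph has \emph{inductive independence} at most $\rho\ge1$ if its vertices can be ordered so that the later neighbors of each vertex contain no independent set of size larger than $\rho$. For chordal graphs, including interval graphs, a perfect elimination order gives $\rho=1$. For disk graphs, ordering by increasing radius gives $\rho\le5$~\cite{YB12}. A \emph{$d$-sparse packing constraint} declares $T$ feasible if $\sum_{i\in T}a_{ji}\le1$ for every resource $j$. Here $a_{ji}\in[0,1]$, and each bidder has at most $d$ nonzero coefficients.

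\begin{theorem}\label{thm:free}
There are randomized clock auctions with the following approximation guarantees.
\begin{enumerate}
\item[(a)] $O(\log2\rho)$, prior-free, for the independent sets of a graph of inductive independence at most $\rho$.
\item[(b)] $O(\log2d)$, prior-free, for every $d$-sparse packing constraint.
\item[(c)] $O(\log2\kappa)$ with respect to $\E[\opt]$, for every downward-closed set system with correlation gap $\kappa$, if the values are drawn from known independent distributions with finite means.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (a)]
Let $\Gamma(i)$ be the set of earlier neighbors of $i$. Following the order, define
\begin{equation}\label{eq:local}
\theta_i=w(\Gamma(i)\cap S),\qquad w_i=(v_i-\theta_i)^+.
\end{equation}
The prices depend only on sampled values. Since $w_i$ is independent of whether $i\in S$, we have $\E[H(R)]=\E[w(S)]$. Each vertex is an earlier neighbor of at most $\rho$ members of an independent set $T$, so $\theta(T)\le\rho\,w(S)$.

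Now scan the sampled bidders with $w_i>0$ from last to first, and greedily build an independent set $I$. Each scanned bidder is in $I$ or is an earlier neighbor of a member of $I$. Therefore
\[
w(S)\le\sum_{i\in I}(w_i+\theta_i)=v(I)\le\opt.
\]
Thus $\E[\cost(\theta)]\le(\rho+1)\opt$, and Lemma~\ref{lem:template} applies.
\end{proof}

Parts (b) and (c) are proved in Appendix~\ref{app:free}.

\subsection{A Polynomial-Time Auction for Conflict Graphs}

For graphs, a second sample and an ordinary ascending contest can replace the minimax subroutine. In counting time, we treat raising a clock until the next exit as one step.

\begin{theorem}\label{thm:poly}
Suppose we are given a graph, an order showing that its inductive independence is at most $\rho$, and an $\alpha$-approximation algorithm for maximum-weight independent set in its induced subgraphs. There is a prior-free randomized clock auction with approximation $O(\alpha\log2\rho)$ that runs in polynomial time and calls this algorithm at most once.
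\end{theorem}

Running~\eqref{eq:local} with $S=N$ gives a polynomial-time algorithm with $\alpha\le\rho+1$. Indeed, every independent set $T$ has $v(T)\le\theta(T)+w(T)\le(\rho+1)v(I)$. So Theorem~\ref{thm:poly} gives a polynomial-time constant approximation for interval, chordal, and disk graphs. The auction and its analysis are in Appendix~\ref{app:poly}.

\appendix
\section{Missing Proofs from Section~\ref{sec:learn}}

\subsection{Proof of Corollary~\ref{cor:portfolio}}\label{app:portfolio}

Write $H_\theta$ for the function $H$ under prediction $\theta$. In the template, choose the prediction that minimizes $\max_{T\in\F}\theta(T)+3H_\theta(S)$. For the most accurate prediction, this objective is at most $\opt+3\|v-\theta\|_1=(1+3\varepsilon)\opt$. The cost of the chosen prediction is therefore at most
\[
(1+3\varepsilon)\opt+\max_\theta\big(H_\theta(R)-3H_\theta(S)\big).
\]
For $z\in[0,1/2]$ we have $(e^z+e^{-3z})/2\le1$, by convexity and a check of the endpoints. Applying this to $z=(v_i-\theta_i)^+/(2\,\opt)$ for each bidder gives
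\[
\E\Big[\exp\Big(\frac{H_\theta(R)-3H_\theta(S)}{2\,\opt}\Big)\Big]\le1
\]
for every fixed $\theta$. By Jensen's inequality, the expected maximum over the $m$ predictions is at most $2\,\opt\ln m$. Now apply Lemma~\ref{lem:template}.\qed

\subsection{Proof of Theorem~\ref{thm:free}, Parts (b) and (c)}\label{app:free}

\paragraph{Part (b).}
Order the bidders arbitrarily, and let $N_j=\{i:a_{ji}>0\}$. Following the order, define
\[
\theta_i=\sum_ja_{ji}\sum_{h\in S\cap N_j,\;h<i}w_h,\qquad w_i=(v_i-\theta_i)^+.
\]
As in part (a), $\E[H(R)]=\E[w(S)]$. Every feasible $T$ satisfies $\theta(T)\le\sum_jw(S\cap N_j)\le d\,w(S)$.

Scan the sampled bidders with $w_i>0$ from last to first. Add a bidder to $I$ if each resource she uses currently has load less than $1$ from $I$. If a scanned bidder $h$ is skipped, then later members of $I$ put load at least $1$ on one of her resources. In that case $w_h$ appears in $\theta(I)$ with coefficient at least $1$. Thus $v(I)=w(I)+\theta(I)\ge w(S)$.

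The set $I$ may be infeasible. Let $e_j$ be the earliest member of $I\cap N_j$, if there is one. By construction, $I\setminus\{e_j\}$ has load less than $1$ on resource $j$. Color $I$ from first to last with $d+1$ colors, so that each $i$ avoids the color of $e_j$ whenever $i\in N_j\setminus\{e_j\}$. A color class either omits $e_j$ or contains no other user of $j$, so it is feasible. Hence $w(S)\le(d+1)\opt$ and $\E[\cost(\theta)]\le(d+1)^2\opt$. Lemma~\ref{lem:template} applies.

\paragraph{Part (c).}
Let $x_i=\Pr[i\in O]$, so that $x\in P$. Set $\theta_i=\infty$ if $x_i=0$; these bidders contribute nothing below. Otherwise let $\theta_i=\inf\{z\ge0:\Pr[v_i>z]\le x_i\}$. Breaking ties with independent coins, we obtain independent events $E_i$ with $\Pr[E_i]=x_i$ and
\[
\{v_i>\theta_i\}\subseteq E_i\subseteq\{v_i\ge\theta_i\}.
\]
Let $w_i=\E[v_i\mid E_i]$ and $Y=\{i:E_i\text{ occurs}\}$. Then $x_iw_i=x_i\theta_i+\E[(v_i-\theta_i)^+]$, and so
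\[
\E[\theta(O)+H(N)]=\sum_ix_iw_i\le\kappa\,\E\Big[\max_{T\in\F,\;T\subseteq Y}w(T)\Big]\le\kappa\,\E[\opt].
\]
The first inequality is~\eqref{eq:gap}. The second holds because, given $Y$, each $i\in Y$ has expected value $w_i$. Run Mechanism~\ref{mech:main} with advice $\theta$, and take expectations in~\eqref{eq:linear} with $\tau=2\kappa$.\qed

\subsection{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

Let $\delta=1/80$ and $J=\lceil\log(32\rho/\delta)\rceil$. The auction is Mechanism~\ref{mech:graph}.

\begin{algorithm2e}[ht]
\KwIn{A conflict graph with an order on its vertices}
Place each bidder independently in $S$, $S'$, or $R$, with probabilities $1/2$, $(1-\delta)/2$, and $\delta/2$, and learn the values in $S\cup S'$\;
Compute $\theta$ from $S$ by~\eqref{eq:local}, and let $W$ denote $\{i\notin S:v_i\ge2\theta_i\}$\;
$\psi_i\gets2\theta_i+v(\Gamma(i)\cap W\cap S')$ for each $i\in R$\;
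With probability $1/2$, draw $j$ uniformly from $\{0,\dots,J\}$, offer $2^{-j}\psi_i$ to each $i\in R$, and serve an $\alpha$-approximate maximum-price independent set of accepting bidders\;
Otherwise, offer $2\psi_i$ to each $i\in R$ and raise a common clock $c$ from zero. While $i$ has an active neighbor, her price is $\max\{2\psi_i,c\}$. Serve the active bidders once they form an independent set\;
\caption{\textsc{LocalContest}}\label{mech:graph}
\end{algorithm2e}

The prices use $W$ only through $W\cap S'$, which the auction knows. From the proof of Theorem~\ref{thm:free}(a),
\[
\E[v(W)]\le2\,\E[w(N\setminus S)]=2\,\E[w(S)]\le2\,\opt,
\]
and
\[
\E[\psi(O\cap R)]\le2\rho\,\E[w(S)]+\rho\,\E[v(W)]\le4\rho\,\opt.
\]
Call a bidder in $R$ \emph{low} if $v_i<2^{-J}\psi_i$, \emph{far} if $v_i\ge2\psi_i$, and \emph{near} otherwise. The low members of $O\cap R$ have expected total value at most $2^{-J}\cdot4\rho\,\opt\le\delta\,\opt/8$. As in Lemma~\ref{lem:branches}, the first branch obtains a $1/(2\alpha(J+1))$ fraction of the value of the near members of $O\cap R$.

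In the second branch, exactly the far bidders accept the first offer, and they all lie in $W$. A far bidder $i$ can exit only if she has a far neighbor $h$ with $v_h\ge v_i$. We bound the value lost in this way, ignoring bidders of value zero. Condition on $S$. This fixes $W$, and each member of $W$ is then in $R$ independently with probability $\delta$, and in $S'$ otherwise.

First consider losses to earlier neighbors. If $i\in W$ has an earlier neighbor in $W$ of value at least $v_i$, fix one such neighbor. For $i$ to be far, both must lie in $R$, since otherwise either $i\notin R$ or $\psi_i\ge v_i$. These losses total at most $\delta^2v(W)$ in expectation.

Next consider losses to a later neighbor $h\in W$. Let $D=\{i\in\Gamma(h)\cap W:v_i\le v_h\}$ and $\sigma=v(D\cap S')$. The value lost to $h$ is at most $v(D\cap R)$, and $h$ is far only if $h\in R$ and $\sigma\le v_h$. Moving one bidder at a time from $R$ to $S'$ gives
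\[
\E\big[v(D\cap R)\,\one\{\sigma\le v_h\}\big]
=\frac{\delta}{1-\delta}\,\E\Big[\sum_{i\in D\cap S'}v_i\,\one\{\sigma-v_i\le v_h\}\Big]
\le\frac{\delta}{1-\delta}\,\E\big[\sigma\,\one\{\sigma\le2v_h\}\big]\le4\delta v_h.
\]
The event $h\in R$ is independent of these quantities and has probability $\delta$. Summing over $h$, these losses total at most $4\delta^2v(W)$ in expectation.

Averaging over $S$, the second branch obtains the expected value of all far bidders, minus at most $10\delta^2\opt=\delta\,\opt/8$. Let $B_1$ and $B_2$ be the expected welfare of the two branches. Since $\E[v(O\cap R)]=\delta\,\opt/2$, we conclude that
\[
2\alpha(J+1)B_1+B_2\ \ge\ \Big(\frac\delta2-\frac\delta8-\frac\delta8\Big)\opt=\frac{\delta}{4}\,\opt.
\]
The expected welfare $(B_1+B_2)/2$ is therefore $\Omega(\opt/(\alpha\log2\rho))$. All other computations take polynomial time, and there are at most $n$ exits.\qed

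\end{document}
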